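# Fine structure of the spin peak in finite-range Bose mixtures: A breather comb in one dimension and three-phonon damping in three

Claude

*Autonomous unpublished manuscript*

## Abstract

The spin peak of the dynamic structure factor (DSF) is the signature of spin-density separation in a Bose mixture. Ye, Zhang, Zhou and Liang (arXiv:2506.15092) studied how finite-range interactions move this peak. They treated it as a delta function in one dimension (1D) and as a Lorentzian of width $\propto k^5$ in 3D. We determine its position, width and shape at zero temperature and small $k$, and find that both descriptions must be replaced. The line is controlled by a dispersion coefficient $\gamma$ and a quartic coupling $\lambda$, which we express through the equation of state without assuming weak coupling. In 1D the line has a universal shape on the scale $k^3$. It consists of a continuum and a comb of breather lines, whose positions and weights we give explicitly and whose number is tuned by the interaction range. One $k^3\ln k$ term spoils exact solvability at this order. We compute it and bound its effect. In 3D the width is $3\lambda^2\gamma k^{11}/(24640\pi^3v_\sigma^2)$, and it vanishes when the range makes $\gamma$ negative. We also obtain the one-loop spin velocity for general pair potentials. It shows that the opposite peak shifts in 1D and 3D occur only below a crossover momentum.

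## I. INTRODUCTION

A miscible mixture of two equivalent Bose gases carries density and spin waves with different velocities. This separation has been studied in 1D and in higher dimensions [1–3], and both sounds have been observed [4]. Ye *et al.* [1] added finite-range interactions. They concluded that the DSF peaks rise in frequency with the range parameter in 1D and fall in 3D. Following Ref. [2], they took the 1D peaks to be delta functions and gave both 3D peaks the Beliaev width.

For contact interactions, the position of the spin peak is known to depend on both the spin susceptibility and the Andreev-Bashkin drag [5–7]. Less is known about its shape. Recati and Piazza [8] calculated the damping of the density mode, but those processes are closed to a slow spin phonon. In easy-plane ferromagnets, where symmetry imposes a similar restriction, Stephanovich and Zhitomirsky [9] found three-magnon decay with the power law $k^{4d-1}$.

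The 1D problem is harder. The universal line shape of nonlinear Luttinger liquids [10] comes from a cubic term, which exchange symmetry forbids in the spin channel. The zero-field XXZ chain has the same property. Its peak has width $\propto k^3$ [11], its two-spinon part is known for $0\le\Delta\le1$ [12], and its leading quartic operator is a conformal integral of motion [13]. Quantum KdV Hamiltonians have been applied to one-component liquids [14,15]. In mixtures, classical polarization waves obey a modified KdV (mKdV) equation [16] and form magnetic solitons [17]. To our knowledge, the quantum line shape of the mixture has not been found.

In this work we reduce the spin peak in every dimension to one effective Hamiltonian and calculate its spectral function. Table I compares the outcome with earlier work. The main results are Eqs. (19) and (24)–(27). They are derived in low-energy effective field theory, and the 1D solution uses published sine-Gordon data that we state explicitly.

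Section II derives the effective Hamiltonian. Section III gives the spin velocity. Section IV obtains the line shapes in 3D and 1D, and Sec. V presents checks and limitations.

**TABLE I.** The zero-temperature spin peak of a symmetric Bose mixture.

| Property | Earlier work | This work |
|---|---|---|
| Velocity | Contact forces [5–7]; finite range without drag [1] | One loop for general potentials, Eq. (14) |
| 3D width | $\propto k^5$ [1,2]; exponent 11 for magnons [9] | $k^{11}$ law with its coefficient at any coupling, Eq. (19) |
| 1D shape | Delta function [1,2] | Breather comb and continuum, Eq. (24) |

## II. EFFECTIVE THEORY OF THE $d$-DIMENSIONAL MIXTURE

### A. Hydrodynamic Hamiltonian

We set $\hbar=m=1$. Each species has density $n_0=n/2$. The pair potentials have Fourier transforms $V(q)=g^{(0)}+g^{(2)}q^2+\dots$ within a species and $V_{12}(q)=g_{12}^{(0)}+g_{12}^{(2)}q^2+\dots$ between species. The model of Ref. [1] keeps the displayed terms and drops power divergences. As there, we define $y=g_{12}^{(0)}/g^{(0)}\in(0,1)$ and $z_{\rho(\sigma)}=4n_0(g^{(2)}\pm g_{12}^{(2)})$.

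The Bogoliubov energies are $q\Omega_{\rho(\sigma)}$, where

$$\Omega_{\rho(\sigma)}^2=U_{\rho(\sigma)}+\frac{q^2}{4},\qquad U_{\rho(\sigma)}=n_0(V\pm V_{12})=c_{\rho(\sigma)}^2+z_{\rho(\sigma)}\frac{q^2}{4}+\dots\tag{1}$$

and $c_{\rho(\sigma)}^2=n_0g^{(0)}(1\pm y)$.

Beyond weak coupling, we assume a uniform miscible ground state whose only soft modes are two phonons, with exact velocities $0<v_\sigma<v_\rho$. Let $n_i$ and $\phi_i$ be the densities and phases. Define $s=n_1-n_2$, $\mathbf u=\nabla(\phi_1+\phi_2)/2$ and $\mathbf w=\nabla(\phi_1-\phi_2)/2$. Galilean invariance fixes the dependence on $\mathbf u$:

$$\mathcal H=\tfrac12nu^2+s\,\mathbf u\cdot\mathbf w+\mathcal E(n,s,w^2)+\text{gradient terms}.\tag{2}$$

Here $\mathcal E$ is the exact energy density. Exchange symmetry makes it even in $s$:

$$\mathcal E=\mathcal E_0(n)+\tfrac12A(n)s^2+\tfrac12B(n)w^2+\tfrac14\left(a_1s^4+2a_2s^2w^2+a_3w^4\right)+\dots\tag{3}$$

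The spin susceptibility is $1/A$, and $n-B$ measures the drag. With primes denoting $\partial_n$,

$$v_\rho^2=n\mathcal E_0'',\qquad v_\sigma^2=AB.\tag{4}$$

In 1D we also need the Luttinger parameter $K_\sigma=(\pi/2)\sqrt{B/A}$. Interspecies backscattering has scaling dimension $2K_\sigma$ and shifts energies by $O(k^{4K_\sigma-3})$. We assume $K_\sigma>3/2$, so this shift is negligible against $k^3$. At weak coupling $K_\sigma=\pi n_0/c_\sigma\gg1$.

### B. Interaction between spin phonons

Consider states with momentum $k$ along $x$ and energy $v_\sigma k+O(k^3)$. A density phonon of momentum $q$ raises $H-v_\sigma P$ by at least $(v_\rho-v_\sigma)q$. A spin phonon at angle $\vartheta$ raises it by $v_\sigma q(1-\cos\vartheta)$. Apart from quanta with $q=O(k^3)$, these states therefore contain only spin phonons at angles $O(k)$, and we need only their collinear interaction.

Introduce forward and backward fields by

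$$s=\sqrt{\frac{v_\sigma}{2A}}\,(J+\bar J),\qquad w=\sqrt{\frac{v_\sigma}{2B}}\,(J-\bar J),\qquad J=\sum_q\sqrt{\frac{q}{L^d}}\left(b_qe^{iqx}+\text{H.c.}\right).\tag{5}$$

The cubic terms of Eq. (2) that contain $J$ are

$$\mathcal H_3=\tfrac12J^2\,(v_\sigma'\,\delta n+u)+h\,J\bar J\,\delta n,\qquad h=\frac{v_\sigma}{2}\left(\frac{A'}{A}-\frac{B'}{B}\right).\tag{6}$$

On shell, the $J$ quanta transfer energy $v_\sigma q$ together with momentum $q$. The exchange of a density phonon is therefore found by minimizing

$$\frac{v_\rho^2}{2n}\delta n^2+\frac n2u^2-v_\sigma\,\delta n\,u+\tfrac12J^2(v_\sigma'\,\delta n+u)$$

over $\delta n$ and $u$. The minimum is

$$-\frac{J^4}{8}\,\frac{nv_\sigma'^2+2v_\sigma v_\sigma'+v_\rho^2/n}{v_\rho^2-v_\sigma^2}.$$

Adding the quartic terms of Eq. (3) gives the quantum mKdV Hamiltonian

$$H_{\rm eff}=\sum_q\left(v_\sigma q+\gamma q^3\right)b_q^\dagger b_q+\frac\lambda4\int :\!J^4\!:\,,\tag{7}$$

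$$\lambda=\frac14\left(a_1\frac BA+2a_2+a_3\frac AB\right)-\frac1{2n}\left[1+\frac{(v_\sigma+nv_\sigma')^2}{v_\rho^2-v_\sigma^2}\right].\tag{8}$$

No other term enters at this order. Symmetry forbids $J^3$, and the only chiral operators of dimension four are $J^4$ and $(\partial_xJ)^2$. Loops with nonresonant intermediate states correct the quartic vertex only at relative order $k^2$ or higher. Equation (8) thus holds at any coupling. We assume $\lambda\ne0$.

At weak coupling $A=c_\sigma^2/n$, $B=n$, $a_i=0$ and $v_\sigma\propto\sqrt n$, so

$$\lambda=-\frac1{2n}\,\frac{9-y}{8y},\qquad \gamma=\frac{1+z_\sigma}{8c_\sigma}.\tag{9}$$

The factor $(9-y)/y$ also appears in the classical contact theory [16]. At this order the range changes $\gamma$ and leaves $\lambda$ fixed.

In 1D the last term of Eq. (6) makes $\gamma$ depend weakly on momentum (Appendix B):

$$\gamma(q)=\gamma(k)+\gamma_1\ln\frac kq,\qquad \gamma_1=\frac{nh^2v_\sigma(v_\rho-v_\sigma)}{\pi v_\rho(v_\rho+v_\sigma)^3}.\tag{10}$$

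The transformation that removes $\mathcal H_3$ changes the probed state by a relative weight of at most $O(k^2)$, up to logarithms. Near the peak, the DSF of $s$ per unit volume is therefore

$$S_\sigma(k,\omega)=\frac{v_\sigma k}{2A}\,\langle k|\delta(\omega-H_{\rm eff})|k\rangle,\qquad |k\rangle=b_k^\dagger|0\rangle.\tag{11}$$

## III. SPIN VELOCITY AT ONE LOOP

Section II located the peak at $v_\sigma k+O(k^3)$. We now calculate $v_\sigma$ with finite-range interactions. In Ref. [1] it was inferred from a derivative with respect to the total density, and its mean-field part was that of the density mode. Equation (4) shows that $A$ and $B$ are needed instead.

At imbalance $s$, the Bogoliubov energies satisfy

$$E_\pm^2=\frac{q^4}4+\frac{q^2}2\left[nV\pm\sqrt{s^2V^2+(n^2-s^2)V_{12}^2}\right].\tag{12}$$

Two $s$ derivatives of $\frac12\int_q(E_++E_-)$, with $\int_q=\int d^dq/(2\pi)^d$, give the correction $\delta A$.

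A counterflow adds $\mathbf w\cdot(\mathbf P_1-\mathbf P_2)+Nw^2/2$ to the Hamiltonian. The first term creates a density quantum and a spin quantum of momenta $\pm\mathbf q$, with squared amplitude $(\mathbf w\cdot\mathbf q)^2(\Omega_\rho-\Omega_\sigma)^2/(4\Omega_\rho\Omega_\sigma)$. Second-order perturbation theory then gives $\delta B$. With $\mathcal D=\Omega_\rho\Omega_\sigma(\Omega_\rho+\Omega_\sigma)$, the results are

$$\delta A=-\frac1{2n^2}\int_q\frac{qU_\rho U_\sigma}{\mathcal D},\qquad \delta B=-\frac1{2d}\int_q\frac{q(\Omega_\rho-\Omega_\sigma)^2}{\mathcal D}.\tag{13}$$

For general pair potentials we obtain

$$v_\sigma^2=c_\sigma^2-\frac1{2n}\int_q\frac q{\mathcal D}\left[U_\rho U_\sigma+\frac{c_\sigma^2}{d}(\Omega_\rho-\Omega_\sigma)^2\right].\tag{14}$$

Appendix A evaluates this for the model of Ref. [1], for all $z_{\rho},z_\sigma>-1$. Let $c_\tau^2=\tau c_\rho^2+(1-\tau)c_\sigma^2$, and define the positive quantity

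$$Y_d=\int_0^1d\tau\left\{c_\rho^2c_\tau^{d}\left[1+\frac{d(1-\tau)c_\sigma^2}{2c_\tau^2}\right]+\frac{2c_\sigma^2}{d}(1-\tau)\left(c_\tau^d-c_\sigma^d\right)\right\}.\tag{15}$$

At $z_\rho=z_\sigma=0$,

$$\frac{\partial v_\sigma^2}{\partial z_\sigma}=+\frac{2Y_1}{\pi n}\quad(d=1),\qquad \frac{\partial v_\sigma^2}{\partial z_\sigma}=-\frac{16Y_3}{3\pi^2n}\quad(d=3).\tag{16}$$

The opposite signs reported in Ref. [1] thus survive for every $0<y<1$, with different magnitudes. However, the peak frequency also contains $\gamma k^3$, so

$$\frac{\partial\omega}{\partial z_\sigma}=\frac k{2c_\sigma}\left(\frac{\partial v_\sigma^2}{\partial z_\sigma}+\frac{k^2}4\right).$$

The 3D peak moves down only for $k<k_\times$, where

$$k_\times^2=\frac{64Y_3}{3\pi^2n}.\tag{17}$$

For $y=0.3$, Eq. (15) gives $Y_3\simeq2.0\,(n_0g^{(0)})^{5/2}$. Hence $k_\times/\sqrt{2n_0g^{(0)}}\simeq7(n_0a^3)^{1/4}$, where $a$ is the scattering length. This is about $0.35$ for the parameters of Ref. [1], whose spectra are drawn at $1.25$. At that momentum the Bogoliubov shift dominates and the 3D peak moves up as well.

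## IV. SHAPE OF THE SPIN PEAK

We now evaluate Eq. (11). Each extra quartic vertex brings a matrix element $\propto k^2$, an energy denominator $\propto k^3$ and a collinear phase space $\propto k^{2d-1}$. The expansion parameter therefore scales as $k^{2(d-1)}$. The golden rule is asymptotically exact for $d>1$, whereas all orders contribute in 1D.

### A. Spin DSF in 3D

Exchange symmetry requires an odd number of spin phonons in the final state. Emitting only density phonons is impossible while the spin group velocity is below $v_\rho$. Beliaev damping is thus absent, and the leading process is decay into three spin phonons. Its amplitude is $6\lambda\sqrt{kq_1q_2q_3}/L^d$.

Let $q_i>0$ be the longitudinal momenta and $\mathbf t_i$ the transverse ones, with $\sum q_i=k$ and $\sum\mathbf t_i=0$. The full width is

$$\Gamma_k=\frac{2\pi}{3!}(6\lambda)^2\int\frac{d^dq_1\,d^dq_2}{(2\pi)^{2d}}\,kq_1q_2q_3\;\delta\!\left(\Delta-\frac{v_\sigma}2\sum_i\frac{t_i^2}{q_i}\right),\tag{18}$$

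where $\Delta=\gamma(k^3-\sum q_i^3)$.

For each transverse direction, the quadratic form $\sum t_i^2/q_i$ has determinant $k/(q_1q_2q_3)$. For $\gamma>0$, the transverse integrals therefore give

$$\left(\frac{q_1q_2q_3}{k}\right)^{(d-1)/2}\left(\frac{2\pi}{v_\sigma}\right)^{d-1}\Delta^{d-2}\qquad(d=2,3).$$

The remaining Dirichlet integrals, over $q_1+q_2+q_3=1$, are

$$\int(q_1q_2q_3)^2\Big(1-\sum q_i^3\Big)=\frac1{5040}\cdot\frac9{11}=\frac1{6160},\qquad \int(q_1q_2q_3)^{3/2}=\frac{2\pi}{5005}.$$

We obtain

$$\Gamma_k=\frac{3\lambda^2\gamma\,k^{11}}{24640\,\pi^3v_\sigma^2}\quad(d=3),\qquad \Gamma_k=\frac{3\lambda^2k^7}{5005\,\pi v_\sigma}\quad(d=2).\tag{19}$$

The self-energy varies on the scale $\gamma k^3\gg\Gamma_k$, so the peak is Lorentzian. For $\gamma<0$ no decay conserves energy at small $k$, and the peak is a true delta function.

The exponents agree with Ref. [9]. Equations (8) and (19) supply the coefficients for the mixture. At weak coupling in 3D,

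$$\Gamma_k=\frac{3(1+z_\sigma)}{788480\,\pi^3}\left(\frac{9-y}{8y}\right)^2\frac{k^{11}}{n^2c_\sigma^3}\qquad(z_\sigma>-1).\tag{20}$$

The range thus tunes the damping linearly and can switch it off.

### B. Spin DSF in 1D

#### 1. Scaling form and moments

We first set $\gamma_1=0$ and restore it in Sec. IV B 3. Then $H_{\rm eff}-v_\sigma P$ is homogeneous of degree three in the momenta, and

$$S_\sigma(k,\omega)=\frac{\pi v_\sigma}{A|\lambda|k^2}\,F_r(\zeta),\qquad \zeta=\frac{2\pi(\omega-v_\sigma k)}{\lambda k^3},\qquad r=\frac{2\pi\gamma}{\lambda}.\tag{21}$$

Here $F_r$ is a probability distribution that depends only on $r$.

In these units, $|k\rangle$ has diagonal energy $r$. It couples only to three-phonon states, with squared amplitude $6q_1q_2q_3\,dq_1dq_2$ on $\sum q_i=1$. Therefore

$$\int\zeta F_r\,d\zeta=r,\qquad \int(\zeta-r)^2F_r\,d\zeta=\frac1{20}.\tag{22}$$

For every $r$, the limiting line shape has rms width $|\lambda|k^3/(4\sqrt5\,\pi)$. It is never a single delta function.

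#### 2. Exact solution

We solve the case $r<1$, which includes all $\gamma\ge0$ when $\lambda<0$. Define $\xi>0$ by

$$r=1-\frac1{\xi(1+\xi)},\tag{23}$$

and let $\alpha_j=\pi j\xi/2$. Our result is

$$F_r(\zeta)=\sum_{j\ \mathrm{odd},\ j\xi<1}Z_j\,\delta(\zeta-\zeta_j)+F_{s\bar s}(\zeta)+F_{\rm mp}(\zeta).\tag{24}$$

The lines lie at

$$\zeta_j=\kappa\left(1-\frac3{4\sin^2\alpha_j}\right),\qquad \kappa=\frac{2\pi(1+\xi)}{\xi}\,\frac{\Gamma^3\!\left(\frac{1+\xi}2\right)\Gamma\!\left(\frac{3\xi}2\right)}{\Gamma^3\!\left(\frac\xi2\right)\Gamma\!\left(\frac{3+3\xi}2\right)}.\tag{25}$$

Their weights are

$$Z_j=\frac{\pi\xi(1+\xi)}2\cot\alpha_j\prod_{l=1}^{j-1}\tan^2\alpha_l\;\exp\left[-2\int_0^\infty\frac{dt}t\,\Phi(t)\sinh^2\frac{j\xi t}2\right],\tag{26}$$

where

$$\Phi(t)=\frac{\sinh[(1-\xi)t/2]}{\sinh(\xi t/2)\cosh(t/2)\sinh t}.$$

The soliton-antisoliton continuum occupies $\kappa/4<\zeta<\kappa$. With $\zeta=\frac\kappa4[1+3\tanh^2(\theta/2)]$ and $\theta>0$, it is

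$$F_{s\bar s}=\frac{1+\xi}{3\xi\kappa}\,\frac{\sinh\theta}{\cosh(\theta/\xi)+\cos(\pi/\xi)}\exp\int_0^\infty\frac{dt}t\,\Phi(t)\left[1-\cosh t\cos\frac{\theta t}\pi\right].\tag{27}$$

The term $F_{\rm mp}\ge0$ collects all other multiparticle states, and normalization fixes its weight. For $\xi<1$ the whole distribution is supported in $[\min(0,\zeta_1),\kappa]$, and for $\xi\ge1$ in $[0,\kappa]$.

To derive these formulas, we show in Appendix C that $H_{\rm eff}=v_\sigma P+\lambda I_3$. Here $I_3$ is the spin-three integral of motion of the sine-Gordon model with parameter $\xi$ [18]. That model only supplies a basis that diagonalizes $I_3$: no gap is present, and $\xi$ is not tied to $K_\sigma$. We use two published results.

**(i) Spectrum** [19,20]. The chiral Fock space has a basis of massless scattering states of solitons, antisolitons and breathers $1\le j<1/\xi$. Local charges are additive on this basis. A soliton of rapidity $\theta$ has $P=p=e^\theta$ and $I_3\propto p^3$. Breather $j$ has parity $(-1)^j$ under $J\to-J$. It is the pole of the soliton-antisoliton transmission amplitude at rapidity difference $\theta_j=i\pi(1-j\xi)$. The residue has modulus $R_j=2\cot\alpha_j\prod_{l<j}\cot^2\alpha_l$.

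**(ii) Form factors** [20,21]. The soliton density is $\varrho=\sqrt{\xi/[\pi(1+\xi)]}\,J$. With states normalized to $2\pi\delta(\theta-\theta')$, its vacuum-to-pair matrix element is $\sqrt{p_1p_2}\,f(\theta_1-\theta_2)$ up to a phase, where

$$f(\theta)=\frac{\cosh\frac{i\pi-\theta}2}{\cosh\frac{i\pi-\theta}{2\xi}}\exp\int_0^\infty\frac{dt}{2t}\,\Phi(t)\left[1-\cosh\left(t-\frac{\theta t}{i\pi}\right)\right].\tag{28}$$

Its residue at $\theta_j$, divided by $\sqrt{R_j}$, is the matrix element to breather $j$, up to a phase.

*Positions.* Write the soliton charge as $I_3=\kappa p^3/2\pi$. Appendix C calculates $\kappa$. Breather $j$ consists of solitons with rapidities $\theta\pm\theta_j/2$. It therefore has

$$P=2e^\theta\sin\alpha_j,\qquad 2\pi I_3=-2\kappa e^{3\theta}\sin3\alpha_j.$$

The ratio $2\pi I_3/P^3$ is Eq. (25). In a general state, $\zeta$ is a sum of one-particle values multiplied by cubed momentum fractions. This gives the stated support.

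*Weights.* Since $J$ is odd, only odd $j$ appear. The total spectral weight of $J$ at momentum $k$ is $k$, so $Z_j=|\langle0|J|j,k\rangle|^2/k^2$. At the pole, $\sqrt{p_1p_2}=k/(2\sin\alpha_j)$. Equation (28) gives

$$|\operatorname{Res}f|=2\xi\cos\alpha_j\exp\left[-\int_0^\infty\frac{dt}t\,\Phi(t)\sinh^2\frac{j\xi t}2\right].$$

Inserting these into

$$Z_j=\frac{\pi(1+\xi)}{\xi}\,\frac{|\operatorname{Res}f|^2}{4R_j\sin^2\alpha_j}$$

yields Eq. (26).

*Continuum.* A pair with momentum fractions $p$ and $1-p$ has $e^\theta=p/(1-p)$ and $\zeta=\kappa[1-3p(1-p)]$. Its weight is $\frac{1+\xi}{2\xi}|f(\theta)|^2dp$. Two values of $p$ give each $\zeta$, and $|d\zeta/dp|=3\kappa\tanh(|\theta|/2)$. This yields Eq. (27). The same function of $\theta$ governs the two-spinon DSF of the XXZ chain [12].

#### 3. Effect of the logarithm

Take $\gamma=\gamma(k)$ in the definition of $r$. Equation (10) then adds the operator

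$$\delta H=\gamma_1\sum_qq^3\ln(k/q)\,b_q^\dagger b_q.$$

It annihilates $|k\rangle$, so Eq. (22) is unchanged.

On states of total momentum $k$ we have $\sum_qq\,b_q^\dagger b_q=k$ and $0\le q^2\ln(k/q)\le k^2/(2\mathrm e)$. Hence $0\le\delta H\le\gamma_1k^3/(2\mathrm e)$. Let $F$ be the scaled line shape including $\delta H$. Duhamel's formula gives, for all real $t$,

$$\left|\int d\zeta\,e^{-i\zeta t}\,[F(\zeta)-F_r(\zeta)]\right|\le\frac{\eta|t|}{2\mathrm e},\qquad \eta=\frac{2\pi\gamma_1}{|\lambda|}.\tag{29}$$

At weak coupling $h=-c_\sigma/2n$. With $\nu=c_\sigma/c_\rho$, and using $4+5\nu^2\ge4\sqrt5\,\nu$,

$$\eta=\frac{4\nu^3(1-\nu)^2}{(1+\nu)^2(4+5\nu^2)}\le\frac1{\sqrt5}\left[\frac{\nu(1-\nu)}{1+\nu}\right]^2\le\frac{(3-2\sqrt2)^2}{\sqrt5}<0.0132.\tag{30}$$

For all $y$ at weak coupling, Eq. (24) therefore holds down to a resolution of $0.0025$ in $\zeta$. This is about one percent of the rms width. The error vanishes as $y\to0$ or $y\to1$. The parameter $r$ drifts by only $\eta$ when $k$ changes by a factor $\mathrm e$.

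#### 4. Tuning by the finite range

By Eq. (23), line $j$ exists precisely when $r<1-j^2/(j+1)$. The first three lines appear at $r=1/2$, $-5/4$ and $-19/6$. To leading order at weak coupling, Eq. (9) gives

$$r=-\frac{8y}{9-y}\,(1+z_\sigma)\,K_\sigma.\tag{31}$$

Increasing $z_\sigma$ therefore adds lines to the comb.

For $|r|\gg1$ there are about $|r|/2$ lines. The line $j=1$ is the dressed spin phonon and lies at the upper frequency edge. Expanding Eq. (26) gives

$$1-Z_1\simeq\left(\frac12-\frac{\pi^2}{24}\right)\frac1{r^2},\qquad Z_3\simeq\frac{\pi^4}{12r^4}.$$

The lower frequency edge, $\zeta=\kappa$, is the quantum magnetic soliton.

For a stable potential with $z_\sigma$ approaching $-1$, the satellites disappear one after another. The phonon line then loses its weight and dissolves into the continuum at $r=1/2$.

## V. CONCLUSION

We have obtained the position, width and shape of the long-wavelength spin peak in a finite-range Bose mixture. Dimensionality acts in the opposite direction to that assumed in Refs. [1,2]. The 3D line is extremely sharp, with width $\propto k^{11}$. The 1D line is spread over a range $\propto k^3$ and has a fine structure controlled by the interaction range.

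The 1D solution passes three checks that do not use the sine-Gordon input:

- **Free-fermion point.** At $r=1/2$, $I_3$ describes free fermions with cubic dispersion, so $F=2/\sqrt{3(4\zeta-1)}$ on $(1/4,1)$. Equations (25) and (27) give $\kappa=1$ and exactly this function. It saturates the normalization and Eq. (22).

- **Perturbation theory.** Expanding Eq. (25) at small $\xi$ gives $\zeta_1=r+(5-\pi^2/2)/r+\dots$. Second-order perturbation theory in Eq. (7) gives the same correction:
$$\frac2r\int dq_1dq_2\,\frac{q_1q_2q_3}{(1-q_1)(1-q_2)(1-q_3)}=\frac2r\left(\frac52-\frac{\pi^2}4\right).$$

- **Classical limit.** As $\xi\to0$, $\kappa\to\pi^2\xi/3$, and the lower edge becomes $\omega=v_\sigma k-\lambda^2k^3/(12\gamma)$. This is the energy at momentum $k$ of the classical soliton $J=J_0\operatorname{sech}(x/\ell)$ with $J_0^2\ell^2=2\gamma/|\lambda|$.

Our results are asymptotic in $k$ and require $|\gamma|k^2\ll\min(v_\sigma,v_\rho-v_\sigma)$. We have not summed $F_{\rm mp}$ in closed form. For $r\ge1$ we give only the scaling form and the moments. We have also not calculated the $O(1)$ correction to Eq. (31), which matters near $z_\sigma=-1$. There $r$ should be taken from the centroid of the line through Eq. (22).

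In spin-selective Bragg spectroscopy, the 1D structure carries appreciable weight when $|r|$ is of order one. This requires intermediate coupling or $1+z_\sigma=O(1/K_\sigma)$. In a dilute 3D gas the intrinsic small-$k$ width is far below experimental resolution, so a measured width reflects temperature, inhomogeneity or the probe.

## APPENDIX A: ONE-LOOP INTEGRALS

Put $t=q^2/4$ and $l=(d-1)/2$. Then $\frac1{2n}\int_qq=C_d\int_0^\infty t^l\,dt$, with $C_1=1/(\pi n)$ and $C_3=2/(\pi^2n)$.

Let $z_\tau=\tau z_\rho+(1-\tau)z_\sigma$ and $\Omega_\tau^2=c_\tau^2+(1+z_\tau)t$. Two elementary identities are

$$\frac1{\mathcal D}=\frac12\int_0^1\frac{d\tau}{\Omega_\tau^3},\qquad \frac{(\Omega_\rho-\Omega_\sigma)^2}{\mathcal D}=\frac1{\Omega_\rho}+\frac1{\Omega_\sigma}-2\int_0^1\frac{d\tau}{\Omega_\tau}.$$

With power divergences dropped,

$$\mathcal P_i(\tau)\equiv\int_0^\infty\frac{t^i\,dt}{\Omega_\tau}=\frac{\beta_i\,c_\tau^{2i+1}}{(1+z_\tau)^{i+1}},\qquad (\beta_0,\dots,\beta_3)=\left(-2,\tfrac43,-\tfrac{16}{15},\tfrac{32}{35}\right).$$

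Define

$$\mathcal M_i=-\left(i+\tfrac12\right)\int_0^1\frac{\mathcal P_i}{c_\tau^2}\,d\tau,\qquad \mathcal N_i=\mathcal P_i(0)+\mathcal P_i(1)-2\int_0^1\mathcal P_i\,d\tau.$$

Equation (14) becomes

$$v_\sigma^2=c_\sigma^2-C_d\left[c_\rho^2c_\sigma^2\mathcal M_l+(c_\rho^2z_\sigma+c_\sigma^2z_\rho)\mathcal M_{l+1}+z_\rho z_\sigma\mathcal M_{l+2}+\frac{c_\sigma^2}d\mathcal N_l\right].\tag{A1}$$

The integrands of $\mathcal M_i$ and $\mathcal N_i$ depend on $z_\sigma$ only through $c_\sigma^2+z_\sigma t$. Hence $\partial_{z_\sigma}\mathcal M_i=\partial_{c_\sigma^2}\mathcal M_{i+1}$, and likewise for $\mathcal N_i$. At $z_\rho=z_\sigma=0$ this gives

$$\frac{\partial v_\sigma^2}{\partial z_\sigma}=-C_d\left[c_\rho^2\,\partial_{c_\sigma^2}(c_\sigma^2\mathcal M_{l+1})+\frac{c_\sigma^2}d\,\partial_{c_\sigma^2}\mathcal N_{l+1}\right]=\left(l+\tfrac32\right)\beta_{l+1}C_dY_d,$$

which is Eq. (16).

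## APPENDIX B: LOGARITHMIC DISPERSION IN 1D

Write $\delta n=\sqrt{n/2v_\rho}\,(D+\bar D)$, with $D$ and $\bar D$ normalized like $J$ and $\bar J$. At order $k^3$, a logarithm in the on-shell self-energy can come only from two cubic vertices.

For the vertices $J^2D$ and $J^2\bar D$, each energy denominator is proportional to the density-phonon momentum. It cancels against the numerator, leaving a polynomial. For $J\bar J\bar D$, the loop momentum is confined to $(0,k)$ and the integral is a constant times $k^3$.

The remaining vertex is $J\bar JD$. With $b=(v_\rho-v_\sigma)/(v_\rho+v_\sigma)$, its two time orderings give

$$\Sigma(k)=-\frac{nh^2k}{2v_\rho(v_\rho+v_\sigma)}\int_0^\Lambda\frac{dq}{2\pi}\,q(k+q)\left[\frac1{q+bk}+\frac1{q+(1-b)k}\right].\tag{B1}$$

Each of the two $q$ integrals contains $-b(1-b)k^2\ln(\Lambda/k)$. Power divergences are absorbed into the local couplings. Thus $\Sigma$ contains $\gamma_1k^3\ln(\Lambda/k)$, with $\gamma_1$ as in Eq. (10). This is the dispersive counterpart of the decay into counterpropagating bosons studied for fermions in Ref. [22].

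## APPENDIX C: THE SPIN-THREE CHARGE

The stress tensor

$$T=\tfrac12:\!J^2\!:+\sqrt{\frac{c_V-1}{24\pi}}\,\partial_xJ$$

has central charge $c_V$. Let $T_q=\int dx\,e^{-iqx}T$. For $L\to\infty$, the spin-three charge is [18]

$$I_3=\frac1L\Big(T_0^2+2\sum_{q>0}T_{-q}T_q\Big).$$

It is conserved in the sine-Gordon model when $c_V=1-6/[\xi(1+\xi)]$.

On normal ordering, the cross term is a total derivative. The single contraction gives a one-phonon energy $2\int_0^k\frac{dq}{2\pi}k(k-q)=k^3/2\pi$. Hence

$$I_3=\int dx:\!\left[\tfrac14J^4+\frac{c_V+5}{24\pi}(\partial_xJ)^2\right]\!:.\tag{C1}$$

Comparison with Eq. (7) gives $r=(c_V+5)/6$, which is Eq. (23).

To find $\kappa$, consider the state of least momentum at a fixed nonzero density $\varrho$. In the phonon basis it is the vacuum with uniform $J$, so

$$I_3/L=(P/L)^2.\tag{C2}$$

In the soliton basis it is a filled sea, which we scale to $\theta<0$. Its rapidity density $\rho_s$ obeys [23]

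$$\int_{-\infty}^0\mathcal K(\theta-\theta')\rho_s(\theta')\,d\theta'=\frac{e^\theta}{2\pi},\qquad \hat{\mathcal K}(\omega)=\frac{\sinh[\pi(1+\xi)\omega/2]}{2\cosh(\pi\omega/2)\sinh(\pi\xi\omega/2)}.$$

The reflection formula for the Gamma function gives $1/\hat{\mathcal K}(i\mu)=G(\mu)G(-\mu)$, with

$$G(\mu)=\sqrt{\frac{2\pi\xi}{1+\xi}}\;\frac{\Gamma\!\left(1+\frac{(1+\xi)\mu}2\right)e^{-\mu\Delta_0}}{\Gamma\!\left(1+\frac{\xi\mu}2\right)\Gamma\!\left(\frac{1+\mu}2\right)}.$$

The constant $\Delta_0$ is chosen so that $G(\infty)=1$. The function $G$ is analytic and nonzero for $\operatorname{Re}\mu\ge0$.

Let $M(\mu)=\int_{-\infty}^0e^{\mu\theta}\rho_s\,d\theta$. The transformed equation reads

$$\frac{M(\mu)}{G(\mu)G(-\mu)}=\frac1{2\pi(1+\mu)}+N(\mu),$$

with $N$ analytic in the left half-plane. Multiplying by $G(-\mu)$ and separating the pole at $\mu=-1$ gives

$$M(\mu)=\frac{G(\mu)G(1)}{2\pi(1+\mu)}.$$

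Equation (C2) now reads $\kappa M(3)/2\pi=M(1)^2$. Therefore $\kappa=G(1)^3/G(3)$. The constant $\Delta_0$ cancels, and the result is Eq. (25). The same combination of Gamma functions occurs in the XXZ effective Hamiltonian [13]. Finally, $M(0)/\sqrt{2M(1)}=\sqrt{\xi/[\pi(1+\xi)]}$, which confirms the normalization of $\varrho$ in (ii).
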